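\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,amscd}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{\sc Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\un}{\underline{n}}
\newcommand{\bCGK}{\overline{\mathcal{CGK}}}
\newcommand{\HyperCom}{\mathrm{HyperCom}}
\newcommand{\Gerst}{\mathrm{Gerst}}
\newcommand{\Com}{\mathrm{Com}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\FM}{\mathsf{FM}}
\newcommand{\BVd}{{\textstyle\frac{d+1}{d}}\text{-}BV}
\newcommand{\inp}{\mathrm{in}}
\newcommand{\Crel}{C^{\mathrm{rel}}_\bullet}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title[The Chen--Gibney--Krashen operad as a homotopy quotient]{The Chen--Gibney--Krashen operad as a homotopy quotient: a short proof}
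\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dotsenko, Hoefel, Shadrin and Solomadin showed that trivializing the circle action in the operad of chains of $S^1$-framed little $2d$-disks produces the homology operad of the Chen--Gibney--Krashen spaces. We give a short proof of their theorem. We replace the homotopy quotient by an operad of power series, show by comparing two models that its homology sits in degree zero of an auxiliary grading, and recognize that degree from the presentation of a cohomology ring. The proof works over the rationals, and uses neither the Givental action nor the gravity operad.
\end{abstract}

\maketitle

\section*{Introduction}

A node of a complex curve is what remains of a thin neck once one forgets how its two ends are rotated against each other. In the language of operads this picture becomes a theorem: the genus zero Deligne--Mumford operad is the homotopy quotient of the framed little disks by the circle. For spaces this is due to Drummond-Cole \cite{DC}. Algebraic versions were proved by Drummond-Cole and Vallette \cite{DV} and, with an explicit quasi-isomorphism, by Khoroshkin, Markarian and Shadrin \cite{KMS}.

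\subsection*{Higher dimensions}
Chen, Gibney and Krashen \cite{CGK} compactified the space of $n$ distinct points in $\CC^d$ modulo translations and homotheties. Their varieties $\bCGK_d(n)$ form an operad, whose homology is denoted by $\HyperCom_d$. Dotsenko, Hoefel, Shadrin and Solomadin \cite[Th.~7.1]{DHSS} proved that there is a quasi-isomorphism of dg operads
\[
(\HyperCom_d,0)\longrightarrow \BVd/\Delta,
\]
where the target is an explicit model of the homotopy quotient of $C_\bullet(\D_{2d}\rtimes S^1)$ by the circle.

Their proof is the only one we know for $d>1$. It starts from a presentation of $\HyperCom_d$, obtained from Westerland's gravity operad by Gr\"obner bases, Koszul duality and a spectral sequence. The map is then built using a Givental action, and its injectivity on homology is checked on leading terms. Surjectivity comes from a geometric computation that adapts work of Lindstr\"om \cite{Lin} and Tu \cite{Tu}. The link between the target and the little disks comes from the graph models of Khoroshkin and Willwacher \cite{KW1}.

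\subsection*{New results}
We prove the same statement (Theorem~\ref{th:main}) without these steps. A trivialization of the circle action is a power series $\Phi(z)$ of unary operations. Conjugating by it turns the product $m$ and the bracket $b$ into power series that obey the Gerstenhaber relations and satisfy $\partial m(z)=z^db(z)$. Let $W$ be the operad generated by the coefficients of two such series. We make three observations.
\begin{itemize}
\item The operad $W$ is a model of $\BVd/\Delta$, by a filtration argument.
\item Graded by the number of brackets, $W$ lies in non-negative degrees, while the Koszul resolution of the Gerstenhaber operad shows that its homology lies in non-positive degrees. So the homology is the kernel of one map $W^0\to W^1$.
\item The cokernel of the transposed map is the cohomology ring of $\bCGK_d(n)$, in the very presentation found in \cite{CGK}.
\end{itemize}
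Thus $\HyperCom_d$ is a suboperad of $W$, and the quasi-isomorphism is an inclusion followed by a conjugation. There are no relations to verify, and injectivity and surjectivity are obtained together. The external inputs are the ring presentation just mentioned and the Koszul self-duality of the Gerstenhaber operad.

We also show directly that this operad is the homotopy quotient of the chains of $\D_{2d}\rtimes S^1$. This uses the Fulton--MacPherson model of the little disks and the formality of operads of projective manifolds. No result of \cite{DHSS} is used anywhere.

\subsection*{Earlier work}
Several of the ideas have precedents. The series $\Phi(z)$ comes from \cite{KMS}. The suboperad $W^0$ is the operad $1\text{-}\HyperCom$ of Dotsenko, Shadrin and Tamaroff \cite{DST}, whose connection with Stanley--Reisner rings was found in \cite[Sec.~8]{DHSS}. The description of such rings by piecewise polynomials is due to Billera \cite{Bil}. The principle that a homotopy quotient is computed by taking homotopy orbits on the Koszul dual side appears in \cite{DV,KMS}, in work of Ward \cite{Ward}, and in the study of the real Deligne--Mumford operad by Khoroshkin and Willwacher \cite{KW2}. We use it in Propositions~\ref{prop:vanish} and~\ref{prop:chains}; for $d=1$, the latter is a chain version of the theorem of \cite{DC}. What we add is the model $W$ and the two-sided bound on its homology.

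\subsection*{Structure of the paper}
Section~\ref{sec:rec} collects definitions and the results we quote. Section~\ref{sec:W} establishes the three observations, and Section~\ref{sec:main} proves the theorem. Section~\ref{sec:pres}, which is not needed for the proof, recovers the presentation of $\HyperCom_d$ as a by-product.

\subsection*{Conventions}
We work over a field $\kk$ of characteristic zero. Differentials are denoted by $\partial$ and have degree $-1$, the formal variable $z$ has degree $-2$, duals are graded duals, and $C_\bullet$ stands for normalized singular chains. All operads vanish in arity zero; an operad is \emph{reduced} if its unary part is spanned by the unit.

A \emph{tree} is a rooted tree with leaves $\un=\{1,\dots,n\}$, drawn with the root at the bottom, whose vertices have at least two inputs. We identify a vertex with the set of leaves above it. A tree $\tau$ is then a collection of subsets of $\un$ of size at least two, containing $\un$, any two of which are nested or disjoint. We write $\inp(J)$ for the set of inputs of a vertex $J$, $J^+$ for the vertex just below $J$, and $\tau(I)$ for the smallest vertex containing a subset $I$. For an operad $P$ we put $P(\tau)=\bigotimes_{J\in\tau}P(\inp(J))$. Finally, $I/J$ is the image of $I$ when $J$ is collapsed to a point $\star$.

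\section{Recollections}\label{sec:rec}

\subsection{The Chen--Gibney--Krashen spaces}\label{sec:cgk}
For $I\subseteq\un$ with $|I|\ge2$, let $V_I=(\CC^d)^I/\CC^d$. A configuration of $n$ distinct points in $\CC^d$ determines a line in each $V_I$, and $\bCGK_d(n)$ is the closure of the set of these tuples of lines in $\prod_I\mathbb{P}(V_I)$; see \cite{CGK,DCP,GR}. It is a smooth projective variety. The operad composition $\bCGK_d(\un/J)\times\bCGK_d(J)\to\bCGK_d(n)$ is
\begin{equation}\label{eq:comp}
(p\circ_\star q)_I=\begin{cases} q_I, & I\subseteq J,\\ p_{I/J}\subseteq V_{I/J}\subseteq V_I, & I\not\subseteq J.\end{cases}
\end{equation}
The variety is stratified by trees. The open stratum consists of the configurations, and composition along $\tau$ identifies $\prod_{J\in\tau}\bCGK_d(\inp(J))$ with the closure of the stratum of $\tau$.

Consider the Stanley--Reisner ring
\[
SR(n)=\kk[x_I\colon I\subseteq\un,\ |I|\ge2]\,/\,(x_Ix_J\colon I,J\text{ are neither nested nor disjoint}),
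\]
and put $\sigma_I=\sum_{J\supseteq I}x_J$ and $\sigma_{ij}=\sigma_{\{i,j\}}$. By \cite[Sec.~6 and~7.3]{CGK},
\begin{equation}\label{eq:ring}
H^\bullet(\bCGK_d(n))=SR(n)/(\sigma_{ij}^d\colon i\ne j).
\end{equation}
Here $x_J$, for $J\neq\un$, is the class of the boundary divisor indexed by $J$, and $\sigma_I$ is the first Chern class of the tautological line bundle pulled back from $\mathbb{P}(V_I)$; cf.\ \cite{DCP}. So \eqref{eq:comp} shows that the pullback along the composition is the ring homomorphism
\begin{equation}\label{eq:cocomp}
\sigma_I\mapsto\begin{cases}1\otimes\sigma_I,& I\subseteq J,\\ \sigma_{I/J}\otimes1,& I\not\subseteq J.\end{cases}
\end{equation}

\subsection{The Gerstenhaber operad}\label{sec:gerst}
The operad $\Gerst=H_\bullet(\D_{2d})$ is generated by a symmetric product $m$ of degree $0$ and a symmetric bracket $b$ of degree $2d-1$, subject to associativity, the Leibniz rule and the Jacobi identity. It is Koszul, and its Koszul dual is an operadic suspension of $\Gerst$, the dual of the bracket being the product and vice versa \cite{GJ}, \cite[Sec.~13.3]{LV}.

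Let $\Gerst^r$ be the part with $r$ brackets. Then $\Gerst^0(n)$ is spanned by the iterated product $m_n$. A basis of $\Gerst^1(n)$ is given by the operations $b_{ij}$, $i<j$, which multiply the bracket of the arguments $i,j$ by all other arguments. The rule $\delta m=b$, $\delta b=0$ defines a square-zero derivation of $\Gerst$, and
\begin{equation}\label{eq:delta}
\delta m_n=\sum_{i<j}b_{ij}.
\end{equation}

\subsection{Homotopy quotients}
A \emph{circle action} on a dg operad $Q$ is a series $\Delta=\sum_{k\ge1}\Delta_kz^k\in Q(1)[[z]]$ of degree $-1$ such that $\partial\Delta+\Delta^2=0$. As in \cite{KMS,DHSS}, the \emph{homotopy quotient} $Q/\Delta$ is obtained by freely adjoining unary operations $\Phi_k$ of degree $2k$, $k\ge1$, with
\[
\partial\Phi=\Phi\Delta,\qquad \Phi=1+\sum_{k\ge1}\Phi_kz^k.
\]
(These papers use the equivalent generators given by the coefficients of $\phi=\log\Phi$.) We say that $\Delta_k$ and $\Phi_k$ have \emph{weight} $k$, and we put $\Phi_0=1$. For the chains of an $S^1$-framed operad one takes $\Delta=\Delta_1z$, where $\Delta_1$ is the fundamental loop of $S^1$; it squares to zero because $C_\bullet(S^1)$ is graded commutative.

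\begin{lemma}\label{lem:inv}
A quasi-isomorphism $Q\to Q'$ preserving the circle actions induces a quasi-isomorphism $Q/\Delta\to Q'/\Delta$.
\end{lemma}

\begin{proof}
Each component of $Q/\Delta$ is a direct sum of tensor products of components of $Q$, joined by letters $\Phi_k$. Filter by the total weight of these letters. Replacing $\Phi_k$ by $\partial\Phi_k$ lowers it, so the K\"unneth formula applies to the associated graded complex.
\end{proof}

Let $U$ be the dg algebra generated by $\Delta_1,\dots,\Delta_d$ with $\partial\Delta+\Delta^2=0$. The coefficients of $z,\dots,z^d$ in this equation define the differential, and the remaining ones are relations. It is the enveloping algebra of a dg Lie algebra.

By a \emph{$\delta$-operad} we mean a reduced dg operad $P$ with a square-zero derivation $\delta$ of degree $2d-1$ that anticommutes with $\partial$. Letting $\Delta$ act as $z^d\delta$, we form the semi-direct product $P\rtimes U$. Its components are $P(n)\otimes U^{\otimes n}$, and its compositions are governed by the rule
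\begin{equation}\label{eq:semi}
\Delta\circ p=(-1)^{|p|}\sum_i p\circ_i\Delta+z^d\,\delta p .
\end{equation}
We abbreviate $(P\rtimes U)/\Delta$ to $P/\Delta$. The operad $\BVd$ of \cite{DHSS} is $\Gerst\rtimes U$, so that $\BVd/\Delta=\Gerst/\Delta$.

\section{The operad of power series and its properties}\label{sec:W}

\subsection{Unary operations}
Let $A=U/\Delta$ be the unary part of $P/\Delta$.

\begin{lemma}\label{lem:A}
The inclusion $\kk\to A$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Let $U'$ be the free algebra on $\Delta_1,\dots,\Delta_{d-1}$, and let $D$ be its odd derivation with $D\Delta_j=-\sum\Delta_s\Delta_t$, the sum being over $s,t<d$ with $s+t=d+j$. Then $D^2=0$, since each word $\Delta_s\Delta_t\Delta_u$ with $s+t+u=2d+j$ occurs in $D^2\Delta_j$ twice with opposite signs. The relations of $U$ say that $\Delta_d^2=0$ and $[\Delta_d,\Delta_j]=D\Delta_j$ for $j<d$. Hence $U=U'\oplus\Delta_dU'$.

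Consequently, $A$ has a basis of words in the letters $\Delta_j,\Phi_k$ in which $\Delta_d$ occurs only at the beginning or right after some $\Phi_k$. Let $B$ be the span of the basis words that do not begin with $\Delta_d$, so that $A=B\oplus\Delta_dB$. Put $\Psi_k=\Delta_k$ for $k\le d$ and $\Psi_k=\Phi_{k-d}\Delta_d$ for $k>d$. The subcomplex of positive weight is
\[
\bar A=C\oplus\bigoplus_{k\ge1}\Psi_kB,\qquad\text{where } C=\bigoplus_{k\ge1}\Phi_kB.
\]
For $w\in B$, we have
\[
\partial(\Phi_kw)=\sum_{j=1}^{\min(k,d)}\Phi_{k-j}\Delta_jw+\Phi_k\,\partial w\ \in\ \Psi_kw+\Psi_{k+d}B+C .
\]
Thus the map $C\to\bar A/C$ induced by $\partial$ is unitriangular in each weight, hence bijective. So $\partial$ is injective on $C$ and $\bar A=C\oplus\partial C$, which means that $\bar A$ is acyclic.
\end{proof}

\subsection{A small model of the homotopy quotient}

\begin{definition}
For a $\delta$-operad $P$, the dg operad $W(P)$ has generators $p^{[k]}$ of degree $|p|+2k$, where $k\ge0$ and $p\in P(n)$, $n\ge2$, depending on $p$ linearly and equivariantly. In terms of the series $p(z)=\sum_kp^{[k]}z^k$, its relations and its differential are
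\[
p(z)\circ_\star q(z)=(p\circ_\star q)(z),\qquad \partial\bigl(p(z)\bigr)=(\partial p)(z)+z^d(\delta p)(z).
\]
\end{definition}

Conjugation by $\Phi$ defines a morphism of dg operads
\[
\kappa\colon W(P)\to P/\Delta,\qquad p(z)\mapsto\Phi\circ p\circ(\Phi^{-1},\dots,\Phi^{-1}).
\]
Indeed, conjugation respects compositions. It respects the differentials by \eqref{eq:semi}, because $\partial\Phi=\Phi\Delta$ and $\partial(\Phi^{-1})=-\Delta\Phi^{-1}$.

\begin{proposition}\label{prop:W}
The morphism $\kappa$ is an injective quasi-isomorphism, and the functor $W$ preserves quasi-isomorphisms of $\delta$-operads.
\end{proposition}

\begin{proof}
Arity one is Lemma~\ref{lem:A}, so let $n\ge2$. The space $(P/\Delta)(n)$ is spanned by monomials: trees with elements of $P$ at the vertices and words in the letters $\Delta_j,\Phi_k$ on the edges, including the root and the leaves. Define the \emph{potential} of a monomial as the sum, over all letters, of the weight of the letter times the number of leaves above it. The spans of the monomials of potential at most $r$ form an exhaustive increasing filtration by subcomplexes, indexed by $r\ge0$.

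Let $E$ be the span of the $\Phi_k$, $k\ge1$. Since $P/\Delta$ is obtained from $P\rtimes U$ by freely adjoining $E$, we have
\begin{equation}\label{eq:normal}
(P/\Delta)(n)=\bigoplus_\tau P(\tau)\otimes
\underbrace{(\kk\oplus A\otimes E)}_{\text{root}}\otimes
\underbrace{(A\otimes E)^{\otimes(|\tau|-1)}}_{\text{internal edges}}\otimes
\underbrace{A^{\otimes n}}_{\text{leaves}} .
\end{equation}
Any monomial is brought to this form by two moves: pushing a letter $\Delta_j$ up through a vertex by \eqref{eq:semi}, and contracting an internal edge whose word is empty. The first move strictly lowers the potential, as vertices have at least two inputs, and the second preserves it. In particular, a monomial with some $\Delta_j$ directly below a vertex vanishes in the associated graded complex. Every term of $\partial\Phi_k$ ends with some $\Delta_j$. Therefore $\gr(P/\Delta)(n)$ is given by \eqref{eq:normal} as a complex, with the zero differential on $E$. Let $N$ be its subcomplex obtained by replacing each factor $A$ with $\kk$. By Lemma~\ref{lem:A}, the inclusion of $N$ is a quasi-isomorphism.

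Filter $W(P)(n)$ in the same way, giving a tree with vertex labels $p_J^{[k_J]}$ the potential $\sum_Jk_J|J|$. Call this monomial \emph{normal} if $k_J\ge1$ for all $J\neq\un$. In the relation
\[
p^{[k]}\circ_\star q^{[0]}=(p\circ_\star q)^{[k]}-\sum_{l=1}^kp^{[k-l]}\circ_\star q^{[l]},
\]
the first term on the right has the same potential and fewer vertices, and the others have smaller potential. So normal monomials span $\gr W(P)(n)$. Modulo smaller potential, $\kappa$ sends a normal monomial to the same tree with the label $p_J$ at $J$ and the letter $\Phi_{k_J}$ below $J$. These are precisely the monomials that make up $N$. Hence $\gr\kappa$ is an isomorphism onto $N$, which proves the first claim. The second follows because $N$ is a direct sum of shifted complexes $P(\tau)$.
\end{proof}

\subsection{Vanishing of the homology}
From now on, $W=W(\Gerst)$. Define the \emph{level} of an element of $W$ as its number of brackets, and let $W^r$ be the part of level $r\geq0$. The differential raises the level by one.

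\begin{proposition}\label{prop:vanish}
The homology of $W$ is concentrated in level zero. In other words, the inclusion of the suboperad $Z=\ker(\partial\colon W^0\to W^1)$ into $W$ is a quasi-isomorphism.
\end{proposition}

\begin{proof}
Let $\Gerst_\infty\to\Gerst$ be the Koszul resolution. The operad $\Gerst_\infty$ is freely generated by the desuspension $V$ of the reduced Koszul dual cooperad, and its differential is quadratic. Since $\delta$ acts linearly on $m,b$ and preserves the relations, it induces a derivation of $\Gerst_\infty$ that preserves $V$ and makes the resolution a morphism of $\delta$-operads. By Proposition~\ref{prop:W}, the map $W(\Gerst_\infty)\to W$ is a quasi-isomorphism.

Elements of $V(n)$ are combinations of binary trees with $n-1$ vertices labelled $m$ or $b$. Assign to a generator with $j$ labels $b$ the level $j-(n-2)$. Then both $\partial$ and $\delta$ raise the level by one, and the resolution preserves it. The generators have level at most one, and the map $\delta\colon V^0(n)\to V^1(n)$ is onto. Indeed, self-duality exchanges products and brackets, so the transpose of this map is, up to a non-zero scalar, the map $\delta\colon\Gerst^0(n)\to\Gerst^1(n)$, which is injective by \eqref{eq:delta}.

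As $\Gerst_\infty$ is free on $V$, the operad $W(\Gerst_\infty)$ is free on the elements $v^{[k]}$, $v\in V$. Filter it by the number of generators; this filtration is finite in each arity. The associated graded operad is free on the complex of generators, with the differential $v^{[k]}\mapsto(\delta v)^{[k-d]}$, understood as zero for $k<d$. In this complex, every element of level one is a boundary, since $(\delta v)^{[k]}$ is the image of $v^{[k+d]}$. So its homology lies in levels at most zero, and the same holds for $W(\Gerst_\infty)$ by the K\"unneth formula. But $W$ has no negative levels.
\end{proof}

\subsection{The cycles of level zero}

\begin{proposition}\label{prop:Z}
There is an isomorphism of operads $\HyperCom_d\cong Z$.
\end{proposition}

\begin{proof}
We compute $Z(n)^*$ as the cokernel of $\partial^*\colon W^1(n)^*\to W^0(n)^*$. A linear form $f$ on $W(n)$ is recorded by its generating functions
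\[
f_\tau\in\Gerst(\tau)^*\otimes\kk[z_J\colon J\in\tau],
\]
where $f_\tau(\bigotimes_J p_J)$ is the value of $f$ on the composition of the series $p_J(z_J)$ along $\tau$. By the definition of $W$, a family $(f_\tau)$ comes from a linear form if and only if, for every non-root vertex $J$ of every tree $\tau$,
\begin{equation}\label{eq:compat}
f_\tau|_{z_J=z_{J^+}}=f_{\tau\setminus\{J\}}\circ c_J,
\end{equation}
where $c_J\colon\Gerst(\tau)\to\Gerst(\tau\setminus\{J\})$ is the composition along the edge below $J$.

The space $\Gerst(\tau)^0$ is spanned by the tensor product $m_\tau$ of iterated products, so in level zero the $f_\tau$ are simply polynomials. Multiplication of families makes $W^0(n)^*$ a ring and $W^1(n)^*$ a module over it. The map $\partial^*$ is linear over this ring, since
\[
(\partial^*f)_\tau=\sum_{J\in\tau}z_J^d\,f_\tau(\delta_Jm_\tau),
\]
where $\delta_J$ applies $\delta$ at the vertex $J$.

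Let us exhibit some families. In level zero, put $(x_J)_\tau=z_J-z_{J^+}$ if $J\in\tau$, with $z_{\un^+}=0$, and $(x_J)_\tau=0$ otherwise. These families satisfy \eqref{eq:compat} and define a ring homomorphism $SR(n)\to W^0(n)^*$, for which
\[
(\sigma_I)_\tau=z_{\tau(I)}.
\]
Its $\tau$-component kills the $x_J$ with $J\notin\tau$ and sends the others to a system of coordinates of $\kk[z_J\colon J\in\tau]$. Every non-zero monomial of $SR(n)$ survives for some $\tau$, so the homomorphism is injective.

In level one, let $(\omega_{ij})_\tau$ be the composition $\Gerst(\tau)^1\to\Gerst^1(n)$ followed by taking the coefficient of $b_{ij}$. This family also satisfies \eqref{eq:compat}. By the Leibniz rule, $(\omega_{ij})_\tau$ extracts the coefficient of $b_{i'j'}$ at the vertex $\tau(\{i,j\})$, where $i',j'$ are the inputs of that vertex leading to $i,j$. Hence the $(\omega_{ij})_\tau$ span the dual of $\Gerst(\tau)^1$, and \eqref{eq:delta} gives
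\begin{equation}\label{eq:domega}
\partial^*\omega_{ij}=\sigma_{ij}^d .
\end{equation}

We claim that $W^0(n)^*=SR(n)$ and $W^1(n)^*=\sum_{i<j}SR(n)\,\omega_{ij}$. Let $f$ be a non-zero family of level zero or one, and let $\tau$ be a tree with $f_\tau\ne0$ having as few vertices as possible. By \eqref{eq:compat}, $f_\tau$ is divisible by each $z_J-z_{J^+}$, $J\ne\un$. Thus
\[
f_\tau=(x_\tau g)_\tau,\qquad\text{where } x_\tau=\prod_{J\in\tau\setminus\{\un\}}x_J,
\]
for some $g$ in $SR(n)$ or in $\sum SR(n)\,\omega_{ij}$, respectively. Subtracting $x_\tau g$ from $f$ kills $f_\tau$ and affects only the trees containing $\tau$. Repeating this, we reach zero in finitely many steps, and the claim follows.

The claim, together with \eqref{eq:domega} and \eqref{eq:ring}, yields equivariant isomorphisms
\[
Z(n)^*=SR(n)/(\sigma_{ij}^d\colon i\ne j)=H^\bullet(\bCGK_d(n)).
\]
Finally, the transpose of the composition $W^0(\un/J)\otimes W^0(J)\to W^0(n)$ restricts a family to the trees containing $J$. This is a ring homomorphism, and since $(\sigma_I)_\tau=z_{\tau(I)}$, it is given by \eqref{eq:cocomp}. So our isomorphisms respect the cooperad structures.
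\end{proof}

\section{The Chen--Gibney--Krashen operad as a homotopy quotient}\label{sec:main}

We can now prove the theorem of \cite{DHSS}.

\begin{theorem}\label{th:main}
Let $d\ge1$.
\begin{enumerate}
\item There is a quasi-isomorphism of dg operads $\theta\colon(\HyperCom_d,0)\to\BVd/\Delta$.
\item The dg operad $\BVd/\Delta$ is quasi-isomorphic to the homotopy quotient of the operad $C_\bullet(\D_{2d}\rtimes S^1)$ by its circle action.
\end{enumerate}
\end{theorem}

\subsection{The quasi-isomorphism}

\begin{proof}[Proof of Theorem~\ref{th:main}(1)]
By Propositions~\ref{prop:Z}, \ref{prop:vanish} and~\ref{prop:W}, the composite
\[
\theta\colon\HyperCom_d\cong Z\hookrightarrow W\xrightarrow{\ \kappa\ }\Gerst/\Delta=\BVd/\Delta
\]
is a quasi-isomorphism.
\end{proof}

\begin{remark}
The map is explicit: $\theta(\alpha)=\kappa(w)$, where $w\in W^0(n)$ is the unique element on which every $f\in SR(n)$ takes the value $\int_\alpha f$. For example, for $d=1$ the fundamental class in arity three corresponds to
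\[
w=\sum_{|J|=2}m^{[0]}\circ_\star m_J^{[1]}-m_3^{[1]},
\]
and $\kappa(w)$ is, up to sign, the operation $\theta_3$ of \cite{KMS}. Counting the letters $b$ and $\Delta_j$ extends the level grading to $\BVd/\Delta$, so the image of $\theta$ consists of all cycles involving neither. The map of \cite{DHSS} therefore has the same image, and the two maps agree up to an automorphism of $\HyperCom_d$.
\end{remark}

\subsection{Comparison with the little disks}
In \cite{DHSS}, part (2) comes from the stronger fact, derived from \cite{KW1}, that $\BVd$ is a real model of $\D_{2d}\rtimes S^1$. A reader who accepts that fact may skip this subsection. We do not reprove it, and compare the quotients directly.

Replacing complex lines by real rays in Section~\ref{sec:cgk} gives the Fulton--MacPherson operad $\FM=\FM_{2d}$; see \cite{Gai} for this description. Its components are compact manifolds with corners, stratified by trees in the same way. The circle acts freely on $\FM(n)$ for $n\ge2$. The operads $\FM\rtimes S^1$ and $\D_{2d}\rtimes S^1$ are connected by weak equivalences of operads under $S^1$; see \cite{Sal} and \cite[Sec.~3]{Lin}.

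Sending a ray to the line it spans gives a morphism of operads $\FM\rtimes S^1\to\bCGK_d$ that preserves the stratifications. It identifies the open stratum of $\FM(n)/S^1$ with that of $\bCGK_d(n)$. Extending it by $\Phi_k\mapsto0$, $k\ge1$, we obtain a morphism of dg operads
\[
\pi\colon C_\bullet(\FM\rtimes S^1)/\Delta\to C_\bullet(\bCGK_d).
\]

\begin{proposition}\label{prop:chains}
The morphism $\pi$ is a quasi-isomorphism.
\end{proposition}

\begin{proof}
Put $Y=\FM\rtimes S^1$, $X=\bCGK_d$, $Q=C_\bullet(Y)$ and $L=Q(1)=C_\bullet(S^1)$. The inclusion $\kk[\Delta_1]/(\Delta_1^2)\to L$ is a quasi-isomorphism. By Lemma~\ref{lem:inv} and the case $d=1$ of Lemma~\ref{lem:A}, so is the augmentation $L/\Delta\to\kk$. We shall also use the classical fact that, for a principal $G$-bundle, the derived coinvariants of $C_\bullet(G)$ on the chains of the total space compute the chains of the base \cite[Ch.~8]{FHT}, together with its version for pairs.

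Filter $Q$ and $C_\bullet(X)$ by the chains supported on the strata with at least $j$ vertices, and place the $\Phi_k$ in filtration zero. These filtrations are compatible with compositions and finite in each arity, and $\gr(Q/\Delta)=(\gr Q)/\Delta$. It suffices to treat $\gr\pi$. Write $Y(\tau)$ and $X(\tau)$ for the closed strata, and $\Crel$ for their chains modulo those of the union of the smaller strata. By excision, the natural maps
\[
\bigoplus_\tau\Crel(Y(\tau))\to\gr Q(n),\qquad\bigoplus_\tau\Crel(X(\tau))\to\gr C_\bullet(X(n))
\]
are quasi-isomorphisms.

For $k\ge2$, the complex $\Crel(Y(k))\subseteq\gr Q(k)$ is a module over $L^{\otimes(k+1)}$, with one factor for the output and one for each input. Let $M(k)$ be its bar resolution, and let $\bar M(k)=\kk\otimes_{L^{\otimes(k+1)}}M(k)$. Let $T_L(M)$ be the operad freely generated over $L$ by these modules. It is the sum, over all trees, of the tensor products of the $M(\inp(J))$, taken over one copy of $L$ for each internal edge. With $T(\bar M)$ denoting the free operad on $\bar M$, we have a commutative square
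\[
\begin{CD}
T_L(M)/\Delta @>{\alpha}>> (\gr Q)/\Delta\\
@V{\beta}VV @VV{\gr\pi}V\\
T(\bar M) @>{\gamma}>> \gr C_\bullet(X).
\end{CD}
\]
We check that $\alpha$, $\beta$ and $\gamma$ are quasi-isomorphisms.

The stratum $Y(\tau)$ is the quotient of $\prod_{J\in\tau}Y(\inp(J))$ by a free action of a torus, with one circle for each internal edge. Hence the summand of $T_L(M)$ indexed by $\tau$ maps quasi-isomorphically to $\Crel(Y(\tau))$. So $T_L(M)\to\gr Q$ is a quasi-isomorphism, and so is $\alpha$ by Lemma~\ref{lem:inv}.

The operad $T_L(M)/\Delta$ is freely generated over $L/\Delta$ by the modules induced from $M$. Filter by the bar length, so that each $M(k)$ becomes the tensor product of $L^{\otimes(k+1)}$ with a complex. On the associated graded summand of a tree, $\beta$ is the identity on these complexes, tensored with one augmentation $L/\Delta\to\kk$ for each edge. So $\beta$ is a quasi-isomorphism.

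The torus $(S^1)^{k+1}$ acts freely on $Y(k)$ with quotient $\FM(k)/S^1$. Thus $\bar M(k)$ computes the homology of this quotient relative to its boundary. The map $\FM(k)/S^1\to X(k)$ is a relative homeomorphism of compact triangulable pairs, so $\bar M(k)\to\Crel(X(k))$ is a quasi-isomorphism. By the K\"unneth formula, so is $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(2)]
The operad of rational chains of an operad in smooth complex projective varieties is quasi-isomorphic to its homology \cite{GNPR}; see also \cite{CH}. Using Lemma~\ref{lem:inv}, Proposition~\ref{prop:chains}, this formality theorem and part (1), in that order, we get
\[
C_\bullet(\D_{2d}\rtimes S^1)/\Delta\simeq C_\bullet(\FM\rtimes S^1)/\Delta\simeq C_\bullet(\bCGK_d)\simeq\HyperCom_d\simeq\BVd/\Delta.\qedhere
\]
\end{proof}

\section{The presentation by generators and relations}\label{sec:pres}

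The description of $SR(n)$ by families of polynomials also gives a short proof of \cite[Th.~4.1]{DHSS}. The computation producing the relations below is taken from that paper; the argument that they suffice is different.

\begin{theorem}
The operad $\HyperCom_d$ is generated by the Poincar\'e duals $\mu_n^{(p)}$ of the classes $\sigma_{\un}^p$, where $n\ge2$ and $p\ge0$. A complete set of relations, indexed by $i\ne j$ in $\un$ and $r\ge d$, is
\[
\sum_{q\ge1}\ \sum_{\substack{S_1\sqcup\dots\sqcup S_q=\un\\ S_t\ne\varnothing,\ i,j\in S_1}}\ \sum_{p_1+\dots+p_q=r-q+1}
\mu^{(p_q)}_{S_q\sqcup\{\star\}}\circ_\star\dots\circ_\star\mu^{(p_2)}_{S_2\sqcup\{\star\}}\circ_\star\mu^{(p_1)}_{S_1}=0 .
\]
\end{theorem}

\begin{proof}
For $f\in SR(\un/J)$ and $g\in SR(J)$, let $f\circ_\star g\in SR(n)$ be the family that equals $(z_J-z_{J^+})f_{\tau'}g_{\tau''}$ on a tree obtained by grafting $\tau''$ onto $\tau'$ at $\star$, and vanishes on the trees not containing $J$. This makes $SR$ an operad. By the projection formula, \eqref{eq:ring} and Poincar\'e duality give a surjection of operads $SR\to\HyperCom_d$.

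Denote $\sigma_{\un}^p\in SR(n)$ by $\mu_n^{(p)}$ as well. The composition of operations $\mu^{(p_J)}$ along $\tau$ is supported on the trees containing $\tau$, and equals $(x_\tau)_\tau\prod_Jz_J^{p_J}$ on $\tau$. By the subtraction argument in the proof of Proposition~\ref{prop:Z}, these compositions form a basis. So $SR$ is the free operad on the $\mu_n^{(p)}$.

By \eqref{eq:cocomp}, multiplying such a composition by $\sigma_{ij}^d$ affects a single vertex. Hence the kernel of the surjection is generated, as an operadic ideal, by the elements $\sigma_{ij}^d\sigma_{\un}^p$. Since $\sigma_{ij}-\sigma_{\un}$ is the sum of the $x_J$ with $\{i,j\}\subseteq J\subsetneq\un$, we have
\[
\sigma_{ij}^{a+1}\sigma_{\un}^p-\sigma_{ij}^a\sigma_{\un}^{p+1}=\sum_{\{i,j\}\subseteq J\subsetneq\un}\mu^{(p)}_{\un/J}\circ_\star\sigma_{ij}^a .
\]
Taking $a\ge d$ and inducting on $p$, we see that the elements $\sigma_{ij}^r$, $r\ge d$, already generate the kernel. Summing the same identity over $a+p=r-1$ and inducting on $n$, we see that $\sigma_{ij}^r$ is the left-hand side of the stated relation.
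\end{proof}

\end{document}
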